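\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rma}{\mathrm{a}}

\begin{document}
\title{Mott Transition of a Bose-Hubbard Ladder with Flux $\pi$:\\
Scaling Theory of the Decoupling Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bose-Hubbard ladder with flux $\pi$ per plaquette and one
particle per site. Tokuno and Georges predicted that its chiral Mott
insulator appears only above a tricritical rung hopping, and left open
the nature of the direct transition from the chiral superfluid to the
Mott insulator below that value. We show that weak and strong rung
hopping are governed by the same one-parameter field theory. Both ends
of the phase diagram thus have the same sequence of phases, which
corrects the picture of a single threshold. We obtain the Mott boundary
in both limits and find a logarithmic singularity. A symmetry bound on
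the central charge, together with the $c$-theorem, excludes a continuous
direct transition in either limit. There must be an intermediate phase
or a first-order jump, and we do not decide which. A continuous direct
transition does occur when further interactions raise the Luttinger
parameter of the total density to between 3 and 4, and we derive its
exponents.
\end{abstract}

\maketitle

\section{Introduction}

Artificial gauge fields can subject neutral atoms to a sizable fraction
of a flux quantum per lattice plaquette~\cite{Dalibard}. The two-leg
ladder is the smallest extended geometry in which such a field has an
orbital effect, and bosonic flux ladders have been realized at both weak
and strong interaction~\cite{Atala,Impertro}. Their Meissner, vortex and
vortex-lattice phases have been studied by bosonization and by the
density-matrix renormalization group (DMRG)~\cite{OG,Greschner}.

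At flux $\pi$ and unit filling, weak repulsion $U$ gives a chiral
superfluid (CSF) with staggered loop currents, and strong repulsion
gives a featureless Mott insulator (MI). Dhar \emph{et al.}\ found a
narrow chiral Mott insulator (CMI) between them, bounded by a
Berezinskii-Kosterlitz-Thouless (BKT) transition and an Ising
transition~\cite{Dhar}. For equal rung and leg hopping, $J_\perp=J$, it
occupies $3.98<U/J<4.08$. Later work confirmed this phase and related it
to a bound exciton~\cite{Romen}, and it also occurs on the triangular
ladder~\cite{Zaletel}.

Tokuno and Georges derived a low-energy field theory for the
ladder~\cite{TG}. They concluded that the CMI exists only beyond a
tricritical value of $J_\perp/J$. Below that value they found a direct
CSF-MI transition, located at the critical interaction of a single
chain. They left open whether it is of first order or is a continuous
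transition of the deconfined type~\cite{Senthil}. To our knowledge these
questions have not been settled. A single continuous transition has also
been conjectured for the closely related problem of two identical XY
layers with a second-order Josephson coupling~\cite{HowYip}.

In this article we obtain three results.
\begin{enumerate}
\item The limits $J_\perp\ll J$ and $J_\perp\gg J$ have the same scaling
theory, and hence the same sequence of phases. The phase boundaries are
given by Eqs.~(\ref{eq:weakbd}) and (\ref{eq:strongbd}).
\item In both limits, a continuous direct CSF-MI transition is
impossible.
\item With additional density interactions such a transition does exist,
and its exponents can be calculated.
\end{enumerate}
The derivations use bosonization, the renormalization group (RG) and
conformal field theory (CFT), and have the usual status of these
methods. We take as known that a Bose-Hubbard chain at integer filling
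has a BKT transition at Luttinger parameter $K=2$~\cite{Giamarchi}. We
assume that a gapless, unitary, relativistic theory flows to a CFT with
a discrete spectrum. One nonuniversal amplitude is discussed in
Sec.~\ref{sec:weak}.

Several ingredients have precedents. Donohue and Giamarchi analyzed the
competition of rung hopping and umklapp scattering at zero
flux~\cite{Donohue}. The pair tunneling at flux $\pi$ appears in
Refs.~\cite{OG,TG}, and the strong-rung projection near this flux in
Ref.~\cite{Barbiero}. Korshunov argued from the structure of domain
walls that the fully frustrated XY model loses its stiffness before its
chirality~\cite{Korshunov}. Projective symmetries have been used to
bound central charges in other settings~\cite{Lanzetta}.

Section~\ref{sec:model} introduces the model and reduces both limits to
a pair of weakly coupled chains. Section~\ref{sec:discussion} treats the
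phase diagram and the critical behavior, and Sec.~\ref{sec:summary}
concludes. The bound on the central charge is derived in
Appendix~\ref{sec:bound}.

\section{Model and effective theory}\label{sec:model}

We use a gauge in which the flux is carried by the rungs:
\begin{align}
H={}&-J\sum_{j,p}\left(b^\dagger_{j+1,p}b_{j,p}+\mathrm{h.c.}\right)
-J_\perp\sum_j(-1)^jX_j\nonumber\\
&+\frac U2\sum_{j,p}n_{j,p}(n_{j,p}-1),\label{eq:H}
\end{align}
where $p=1,2$ labels the legs and
$X_j=b^\dagger_{j,1}b_{j,2}+\mathrm{h.c.}$ The filling is
$\langle n_{j,p}\rangle=1$.

\subsection{Symmetries and bosonized form}

The Hamiltonian conserves the particle number $N$. It is invariant under
the reflection $j\to-j$, the leg exchange $P$, and the magnetic
translation $T$:
\begin{align}
P&:\ b_{j,1}\leftrightarrow b_{j,2},\nonumber\\
T&:\ b_{j,1}\to b_{j+1,1},\quad b_{j,2}\to-b_{j+1,2}.
\end{align}
The products $PT$ and $TP$ differ by a sign on each boson operator, so
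\begin{equation}
PT=(-1)^N\,TP.\label{eq:proj}
\end{equation}
The chirality is $Y_j=i\,b^\dagger_{j,2}b_{j,1}+\mathrm{h.c.}$, and the
rung current is proportional to $(-1)^jY_j$. A uniform
$\langle Y_j\rangle\ne0$ describes staggered loop currents. It breaks
$P$ and $T$ and preserves $PT$.

In both limits below, the ladder becomes two identical chains at integer
filling. We describe each chain by a phase $\theta_p$ and a density
field $\varphi_p$. The operators $e^{im\theta_p}$ and $e^{2im\varphi_p}$
have dimensions $m^2/4K$ and $m^2K$. With
$\theta_{\rms,\rma}=(\theta_1\pm\theta_2)/\sqrt2$, and likewise for
$\varphi$, the effective Hamiltonian has the form found in
Ref.~\cite{TG}:
\begin{align}
H_{\rm eff}={}&\sum_{i=\rms,\rma}\frac{v_i}{2\pi}\int\! dx
\left[K_i(\nabla\theta_i)^2+\frac{(\nabla\varphi_i)^2}{K_i}\right]
\nonumber\\
&+\int\! dx\,\Big[g_1\cos\sqrt8\theta_\rma+g_2\cos\sqrt8\varphi_\rms
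\nonumber\\
&\quad+g_3\cos\sqrt8\varphi_\rma
+g_4\cos\sqrt2\varphi_\rms\cos\sqrt2\varphi_\rma\Big].\label{eq:Heff}
\end{align}
The four perturbations have dimensions
\begin{equation}
\frac{2}{K_\rma},\quad 2K_\rms,\quad 2K_\rma,\quad
\frac{K_\rms+K_\rma}{2}.\label{eq:dims}
\end{equation}
Here $g_1$ transfers pairs between the chains, and $g_4$ is the sum of
the two single-chain umklapp terms. A term linear in
$\nabla\varphi_\rms$ is cancelled by the chemical potential.

The chirality is $Y\propto\sin\sqrt2\theta_\rma$. In the CSF, $g_1>0$
locks $\sqrt2\theta_\rma=\pm\pi/2$. In the CMI, $\varphi_\rms$ is locked
as well. In the MI, $g_4$ locks $\varphi_1$ and $\varphi_2$.

\subsection{Effective Hamiltonian for weak rung hopping}\label{sec:weak}

For $J_\perp\ll J$ the two chains are the legs. Then $P$ exchanges them
and $T$ shifts $\theta_2$ by $\pi$, which forbids single-particle
tunneling in $H_{\rm eff}$. The leading correction to the Euclidean
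action is
\begin{equation}
\delta S=-\frac{J_\perp^2}{2}\sum_{j,j'}(-1)^{j-j'}
\int\! d\tau\,d\tau'\,X_j(\tau)X_{j'}(\tau').
\end{equation}
A chain at integer filling has no gapless excitation at momentum $\pi$,
so $\delta S$ is local at low energy. It gives
\begin{equation}
g_1=A\,J_\perp^2/J,\label{eq:g1weak}
\end{equation}
together with corrections of order $J_\perp^2$ to the other parameters.

The sign of $A$ is easily found for $U\ll J$. Let the legs have relative
phase $\alpha$, so that each acts as a staggered source on the other.
The susceptibility at momentum $\pi$ is $1/4J$ in the phase direction
and $1/(4J+2U)$ in the amplitude direction. The energy per site is
therefore
\begin{equation}
-J_\perp^2\left[\frac{\sin^2\alpha}{4J}
+\frac{\cos^2\alpha}{4J+2U}\right],
\end{equation}
which gives $A>0$. We assume that $A$ is still positive at the Mott
point of the chain, as is assumed in Ref.~\cite{TG} and as the numerical
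results indicate~\cite{Dhar}. A negative $A$ would replace the order
parameter $Y$ by $X$ and leave the analysis otherwise unchanged.

\subsection{Effective Hamiltonian for strong rung hopping}

Introduce $s_j=(b_{j,1}+b_{j,2})/\sqrt2$ and
$a_j=(b_{j,1}-b_{j,2})/\sqrt2$. Leg hopping does not mix these two
species, and the rung term becomes
$-J_\perp\sum_j(-1)^j(s_j^\dagger s_j-a_j^\dagger a_j)$. The lower
orbital $c_j$ of a rung is thus $s_j$ for even $j$ and $a_j$ for odd
$j$. The other orbital $h_j$ lies higher by $2J_\perp$. The interaction
on a rung is exactly
\begin{equation}
\frac U4\left(c^{\dagger2}c^2+h^{\dagger2}h^2+4c^\dagger h^\dagger hc
+c^{\dagger2}h^2+h^{\dagger2}c^2\right).
\end{equation}

For $J_\perp\gg J,U$ we eliminate the upper orbital. To first order,
$h_j=(J/2J_\perp)\,d_j$ with $d_j=c_{j-1}+c_{j+1}$. This gives
\begin{align}
H\simeq{}&\sum_j\left[-\frac{J^2}{2J_\perp}
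\left(c^\dagger_{j+2}c_j+\mathrm{h.c.}\right)
+\frac U4c_j^{\dagger2}c_j^2\right]\nonumber\\
&+\frac{UJ^2}{16J_\perp^2}\sum_j
\left[4c_j^\dagger d_j^\dagger d_jc_j
+\left(c_j^{\dagger2}d_j^2+\mathrm{h.c.}\right)\right].\label{eq:strong}
\end{align}
We need this for $U\sim J^2/J_\perp$. There the omitted terms of
relative order $(J/J_\perp)^2$ act within one sublattice, and the other
omitted terms are smaller.

The first line describes two Bose-Hubbard chains, formed by the even and
the odd rungs. Each has hopping $J^2/2J_\perp$, interaction $U/2$ and
\emph{two} particles per site. The second line contains a density
coupling and pair tunneling between the chains. The ground states of
each chain are positive in the occupation basis, so $c_j^2$ and $d_j^2$
have positive amplitudes on the corresponding operators $e^{2i\theta}$.
Hence $g_1>0$.

In this limit $T$ exchanges the chains and $P$ shifts one phase by
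$\pi$. Since $Y_j=i(s_j^\dagger a_j-a_j^\dagger s_j)$, the chirality is
again proportional to $\sin\sqrt2\theta_\rma$.

The two limits can now be treated together. Each consists of two chains
with filling $\bar n$, hopping $w$ and interaction $uw$:
\begin{equation}
\begin{array}{c|cccc}
 &\bar n&w&u&\epsilon\\ \hline
J_\perp\ll J&1&J&U/J&J_\perp/J\\
J_\perp\gg J&2&J^2/2J_\perp&UJ_\perp/J^2&J/J_\perp
\end{array}\label{eq:table}
\end{equation}
In both cases $g_1\propto\epsilon^2w$, and all other interchain
couplings are $O(\epsilon^2w)$.

\section{Discussion}\label{sec:discussion}

\subsection{Phase diagram at unit filling}

\subsubsection{General discussion}

Let $u_{\bar n}$ be the critical value of $u$ for one chain. At that
point $K_\rms=K_\rma=2$. By Eq.~(\ref{eq:dims}), the umklapp term is
marginal there, while pair tunneling has dimension one. The chains
therefore cannot be treated as decoupled, however small $\epsilon$ is.
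This is where our analysis departs from Ref.~\cite{TG}.

Write $K=2+x$, let $y$ be the suitably normalized umklapp coupling, and
let $\lambda=g_1/w$. As long as $\lambda$ is small,
\begin{equation}
\frac{dx}{dl}=-y^2,\quad \frac{dy}{dl}=-xy,\quad
\frac{d\lambda}{dl}=\left(1+\frac x2\right)\lambda.\label{eq:RG}
\end{equation}
The first two equations are those of one chain~\cite{Giamarchi}. The
third follows from the dimension $2/K$.

The quantity $\delta=y^2-x^2$ is conserved and is proportional to
$u-u_{\bar n}$. For small $\delta>0$, the coupling $y$ first falls to
$\sqrt\delta$ and then grows along the line $x\simeq-y$. Fix a small
value $\bar y$, independent of $\delta$. Integrating
$dx/dl=-(x^2+\delta)$ shows that $y$ grows back to $\bar y$ at
$\bar l=\pi/\sqrt\delta+O(1)$. The Mott gap $M$ of one chain is
proportional to $we^{-\bar l}$, so
\begin{equation}
\ln\frac wM\simeq\frac{b_{\bar n}}{\sqrt{u-u_{\bar n}}},\label{eq:gap}
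\end{equation}
where $b_{\bar n}$ is a constant of the single chain.

The last two equations of (\ref{eq:RG}) give
$d\ln\lambda=dl-\frac12d\ln y$. Therefore
\begin{equation}
\lambda(\bar l)=\lambda(0)\,e^{\bar l}\sqrt{y(0)/\bar y}
\ \propto\ \frac{\epsilon^2w}{M}.
\end{equation}
The constant of proportionality has a finite limit as $\delta\to0$.
Higher orders of the RG change only its value, because
$\int y^2dl=x(0)-x(\bar l)$ and $\int x^2dl\le\int y^2dl$ are bounded.

We now let $\epsilon\to0$ and $u\to u_{\bar n}$ at fixed
\begin{equation}
r=C_{\bar n}\,\frac{\epsilon^2w}{M}.\label{eq:r}
\end{equation}
The constants $C_{\bar n}$ are chosen so that equal $r$ gives equal
$\lambda(\bar l)$ in the two limits. At the scale $\bar l$ we then have
$x=-\bar y$, $y=\bar y$ and $\lambda\propto r$.

All other couplings vanish in this limit. The irrelevant ones, including
$g_2$, $g_3$ and band curvature, are suppressed by powers of
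$e^{-\bar l}\sim\epsilon^2$. The remaining marginal ones are
$K_\rms-K_\rma$, $v_\rms-v_\rma$ and the coefficient of
$\nabla\varphi_\rms\cos\sqrt8\theta_\rma$. They start at order
$\epsilon^2$ and grow at most as powers of $\bar l\sim|\ln\epsilon|$.

Both ends of the phase diagram are thus described by
\begin{equation}
H_*=H_{\rm SG}^{(1)}+H_{\rm SG}^{(2)}
+g_1\int\! dx\,\cos(2\theta_1-2\theta_2).\label{eq:Hstar}
\end{equation}
Each $H_{\rm SG}^{(p)}$ is the asymptotically free sine-Gordon model at
$K=2$, with soliton mass $M$. The theory $H_*$ is unitary and Lorentz
invariant. Its ultraviolet central charge is $2$, and $r$ is its only
dimensionless parameter.

For orientation, we note its fermionic form. Two such sine-Gordon models
make up the O(4) Gross-Neveu model~\cite{Witten}. In terms of four
Majorana mass bilinears $\kappa_i$~\cite{SNT}, the interaction in $H_*$
is $-G(\sum_i\kappa_i)^2+m(\kappa_3-\kappa_4)$ with $m\propto g_1$.

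The two extremes of $r$ are under perturbative control. For $r\ll1$,
pair tunneling is a weak perturbation of two gapped chains, and the
ground state is the MI.

For $r\gg1$, $\lambda$ reaches order one while $y\sim1/\ln r$ is still
small. It locks $\theta_\rma$, so $\cos\sqrt2\varphi_\rma$ has zero mean
and short-range correlations. The $g_4$ term then acts only at second
order. It shifts $K_\rms$ slightly from $2$ and generates
$\cos\sqrt8\varphi_\rms$, whose dimension is close to $4$. The ground
state is the CSF. The same reasoning applies for $u\le u_{\bar n}$,
where $y$ does not grow.

It follows that there are universal numbers
\begin{equation}
0<r_-\le r_+<\infty
\end{equation}
such that the MI ends at $r_-$ and the CSF ends at $r_+$.

\subsubsection{Phase boundaries in the plane of $U/J$ and $J_\perp/J$}

Set $r=r_\pm$ in Eq.~(\ref{eq:r}), so that
$\ln(w/M)=2|\ln\epsilon|+\ln(r_\pm/C_{\bar n})$. With Eq.~(\ref{eq:gap}),
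both boundaries have the asymptotic form
\begin{align}
\frac{U_c}{J}&\simeq u_1+\frac{b_1^2}{4\ln^2(J/J_\perp)},
&J_\perp&\ll J,\label{eq:weakbd}\\
\frac{U_cJ_\perp}{J^2}&\simeq u_2+\frac{b_2^2}{4\ln^2(J_\perp/J)},
&J_\perp&\gg J.\label{eq:strongbd}
\end{align}
The published single-chain values are $u_1\approx3.3$ and
$u_2\approx5.6$~\cite{Ejima}. Differentiating with respect to $\ln r$
gives the distance between the two boundaries,
\begin{equation}
\Delta u\simeq\frac{b_{\bar n}^2\,\ln(r_+/r_-)}{4\,|\ln\epsilon|^3}.
\label{eq:width}
\end{equation}

These results change the phase diagram of Ref.~\cite{TG} in two ways.

First, the boundary does not rise perpendicularly from the $U$ axis. It
is tangent to that axis to all orders. Just above $U=u_1J$, a rung
hopping with $\ln(J/J_\perp)\simeq b_1/(2\sqrt{U/J-u_1})$ already turns
the MI into a CSF. At large $J_\perp$ the MI returns, by
Eq.~(\ref{eq:strongbd}). This is consistent with the DMRG value
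$U_c\approx4J>u_1J$ at $J_\perp=J$~\cite{Dhar}.

Second, the phases met as $r$ varies are the same at the two ends. A CMI
of nonzero width in $r$ is present at both or at neither. If it survives
at large $J_\perp$, it reaches down to $J_\perp\to0$, with the width
(\ref{eq:width}). If it is absent at small $J_\perp$, it must also
disappear at large $J_\perp$. A single threshold fits neither case,
barring the accident that $H_*$ lies exactly at an end point of the CMI.

\subsubsection{Critical behavior}

Equation~(\ref{eq:proj}) restricts the critical points that the ladder
can have. Appendix~\ref{sec:bound} derives the following bound.

\emph{Consider a unitary CFT with a discrete spectrum and a unique
vacuum. Suppose that it is invariant under U(1), $P$ and $T$, related by
Eq.~(\ref{eq:proj}), and contains an operator with $N=1$. Then its
central charge satisfies $c\ge2$.}

This holds at every $J_\perp$. In particular, the BKT and Ising lines
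cannot merge into a critical point with $c=1+\frac12$.

In the scaling limit we can say more. The theory $H_*$ starts from $c=2$
and has a mass scale. By Zamolodchikov's theorem~\cite{Zam}, its
infrared limit in any vacuum has $c<2$ strictly. Comparison with the
bound gives:

\emph{For every $r$, each vacuum of $H_*$ either breaks the symmetry
generated by $P$ and $T$, or has a gap to single bosons.}

A continuous direct CSF-MI transition would have neither property. Its
vacuum would be symmetric, being a limit of the MI vacuum. Its bosons
would be gapless, since a gap would persist into the CSF. Such a
transition therefore does not occur in $H_*$.

Both a gap and a broken discrete symmetry are stable under small
perturbations, and only the bounded interval $r_-\le r\le r_+$ is in
question. The conclusion thus extends to small nonzero $\epsilon$. It
also covers two identical XY layers at weak second-order Josephson
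coupling, whose scaling limit is again $H_*$. In that regime it excludes
the single continuous transition conjectured in Ref.~\cite{HowYip}.

Two possibilities remain. If $r_+=r_-$, the direct transition is of
first order at both ends of the phase diagram. If $r_+>r_-$, there is an
intermediate region at both ends.

Moreover, any continuous exit from the CSF leads into a chiral phase. At
such an exit the bosons are still gapless, so the symmetry is still
broken. Since $PT$ is unbroken by continuity, the broken generators are
$P$ and $T$, and this order persists past the transition. For a BKT exit
at $K_\rms=1$, the next phase is the CMI.

\subsection{A continuous direct transition with additional interactions}
\label{sec:dqcp}

The obstruction just found requires a flow that lowers $c$ from $2$. It
can be avoided by a transition driven by marginal operators. We show
that this happens in Eq.~(\ref{eq:Heff}) for
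\begin{equation}
K_\rma\simeq1,\qquad 3<K_\rms<4,\qquad g_1>0>g_3,\label{eq:regime}
\end{equation}
with all $g_i$ small.

Here $g_2$ and $g_4$ are irrelevant, while $g_1$ and $g_3$ are marginal.
The antisymmetric sector is then the self-dual sine-Gordon
model~\cite{LGN}, which also describes deconfined criticality in spin
chains~\cite{JM}. The role of $g_4$ is analogous to its role in
attractive boson mixtures~\cite{Hu}.

Let $z=2(K_\rma-1)$, $y_1\propto g_1$ and $y_3\propto-g_3$. The one-loop
equations are
\begin{equation}
\frac{dy_1}{dl}=zy_1,\quad\frac{dy_3}{dl}=-zy_3,\quad
\frac{dz}{dl}=y_1^2-y_3^2.
\end{equation}
They conserve $y_*=\sqrt{y_1y_3}$. For $\rho=z+y_1-y_3$ they give
\begin{equation}
\frac{d\rho}{dl}=(y_1+y_3)\rho.
\end{equation}
The critical surface is therefore $\rho=0$. On this surface
$dz/dl=-(y_1+y_3)z$, so the flow ends at $z=0$, $y_1=y_3=y_*$. The
correlation length diverges as $\xi\sim|\rho|^{-\nu}$ with
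$\nu=1/2y_*$.

At this fixed point the antisymmetric sector is a free boson in rotated
variables~\cite{LGN}. The operators $\sin\sqrt2\theta_\rma$ and
$\cos\sqrt2\varphi_\rma$ are the two first harmonics of that boson and
share a dimension $\Delta$. The perturbation $\rho$ is the second
harmonic, of dimension $4\Delta=2-1/\nu$. Hence
\begin{equation}
\Delta=\tfrac12(1-y_*).
\end{equation}

We next check stability against the symmetric sector. The $g_4$ term has
dimension $K_\rms/2+\Delta$ and is irrelevant for $K_\rms>3+y_*$. The
marginal products $\nabla\varphi_\rms\nabla\varphi_\rma$ and
$\nabla\theta_\rms\nabla\theta_\rma$ are odd under the exchange of the
chains. Products of a gradient with $\cos\sqrt2\theta_\rma$ or
$\sin\sqrt2\theta_\rma$ are odd under the shift $\theta_2\to\theta_2+\pi$.
The allowed couplings of $\nabla\varphi_\rms$ to the antisymmetric
sector have dimensions close to $3$ or larger. The fixed point is thus
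stable, and it has $c=2$.

For $\rho>0$, $y_1$ grows and locks $\theta_\rma$. The remaining umklapp
term has dimension $2K_\rms>2$, so this side is the CSF.

For $\rho<0$, $y_3$ grows and locks $\varphi_\rma$, with
$\langle\cos\sqrt2\varphi_\rma\rangle\sim\xi^{-\Delta}$. The $g_4$ term
then reduces to
\begin{equation}
g_4\,\xi^{-\Delta}\cos\sqrt2\varphi_\rms ,
\end{equation}
whose dimension is $K_\rms/2<2$. It opens a gap for arbitrarily small
$|\rho|$. Both $\varphi_1$ and $\varphi_2$ are then locked at a minimum
of the $g_4$ term, so this side is the MI.

Chirality and superfluidity therefore disappear at the same continuous
transition, reached by tuning one parameter. The umklapp term is
dangerously irrelevant there. The chirality on the CSF side and the
lowest gap $E_{\rm g}$ on the MI side vanish as
\begin{equation}
\langle Y\rangle\sim\rho^{\nu\Delta},\qquad
E_{\rm g}\sim|\rho|^{\nu'},\qquad
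\nu'=\frac{\nu\Delta}{2-K_\rms/2}>\nu.
\end{equation}
The MI side thus has two divergent lengths. At the transition,
$b\sim e^{i(\theta_\rms\pm\theta_\rma)/\sqrt2}$ has correlations decaying
with the exponent $\eta=1/4+1/(4K_\rms)$. Since $y_1\propto J_\perp^2$,
the exponent $\nu$ diverges as $1/J_\perp$ for weak rung hopping.

The regime (\ref{eq:regime}) can be reached in a controlled way. Start
from $U\ll J$, where $K\gg1$, and add
\begin{equation}
\frac12\sum_{j,j'}\left[W_\rms(j-j')\,n^+_jn^+_{j'}
+W_\rma(j-j')\,n^-_jn^-_{j'}\right],
\end{equation}
with $n_j^\pm=n_{j,1}\pm n_{j,2}$. Take smooth positive-definite kernels
of large finite range $R$ and integrated strengths $\hat W_i$. These
terms preserve all the symmetries. Beyond the scale $R$ they give
\begin{equation}
K_i=K\left(1+\frac{2K\hat W_i}{\pi v}\right)^{-1/2},
\end{equation}
so $K_\rms$ and $K_\rma$ can be tuned separately to any value below $K$.

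At that scale the phase-slip couplings have been reduced by a large
power of $R$, and $g_1$ is small for small $J_\perp$. For
$K_\rms>K_\rma$, opposite phase slips on the two legs attract, and their
fusion gives $g_3<0$. Varying $\hat W_\rma$ then carries the ladder
through $\rho=0$.

\section{Summary and perspectives}\label{sec:summary}

We have shown that the Mott transition of the $\pi$-flux ladder is
governed by one scaling theory, Eq.~(\ref{eq:Hstar}), at both weak and
strong rung hopping. This gives the phase boundaries in the two limits
and replaces the single tricritical threshold of Ref.~\cite{TG} by a
sequence of phases common to both ends.

We have also answered, in these limits, the question of whether the
direct CSF-MI transition can be continuous. With on-site repulsion alone
it cannot. With further interactions that bring $K_\rms$ between $3$ and
$4$ it can, and its exponents are given in Sec.~\ref{sec:dqcp}.

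We have not determined whether $r_+>r_-$. The CMI found at
$J_\perp=J$~\cite{Dhar,Romen} suggests that this is so, in which case it
would extend to both ends of the phase diagram, but we have no
derivation of it. The question now concerns one universal number,
$r_+/r_-$, which a numerical study of $H_*$ could determine.

\appendix
\section{Lower bound on the central charge}\label{sec:bound}

Suppose that a CFT satisfies the hypotheses of the bound and has $c<2$.
We first remove the charge mode, and then show that what remains has too
much symmetry.

The conserved U(1) current splits into left- and right-moving parts,
which generate a free boson. The rest of the stress tensor has central
charge $c'=c-1<1$. Up to current descendants, every local operator is a
vertex operator of this boson times an operator of the remainder. We
label the vertex operator by its charge $N$ and winding $W$, with $W=1$
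for a $2\pi$ phase slip. At $N=0$ its dimension is $\gamma W^2$ for some
$\gamma>0$.

\emph{Removing the charge mode.} We use the standard coset
construction~\cite{GQ}. On a torus of modulus $\tau=\tau_1+i\tau_2$,
twist the U(1) phase by $2\pi\alpha$ in space and by $2\pi\beta$ in
time. The symmetry acts on site and has no anomaly. The average of the
partition function over $\alpha,\beta\in[0,1)$ is therefore modular
invariant.

The average over $\beta$ selects $N=0$. The twist $\alpha$ shifts $W$ to
$W+\alpha$, and periodicity in $\alpha$ implies that the sectors $W$ and
$W+1$ have the same remainder partition function $Z_W$. The average thus
equals
\begin{equation}
\frac{Z'(\tau)}{|\eta(\tau)|^2}\int_{-\infty}^{\infty}\! dW\,
e^{-2\pi\tau_2\gamma W^2}\ \propto\
\frac{Z'(\tau)}{\sqrt{\tau_2}\,|\eta(\tau)|^2},
\end{equation}
where $Z'=\sum_{W\bmod1}Z_W$ and $\eta(\tau)$ is the Dedekind function.
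The denominator is modular invariant, and so $Z'$ is too.

The operators counted by $Z'$ close under the operator product. They are
mutually local, because vertex operators with $N=0$ are mutually local.
They contain only one vacuum. A second one would make a pure vertex
operator with noninteger $W$ local, although it has a branch cut around
any operator with $N=1$.

These operators therefore form a unitary, modular-invariant CFT with
$c'<1$. It is either trivial or one of the ADE minimal
models~\cite{FQS}. The internal symmetry group of such a model is
trivial, $\mathbb Z_2$ or $S_3$~\cite{RV}. This classification holds
whether or not the symmetry is assumed to be free of
anomalies~\cite{CW}.

\emph{Action of $P$ and $T$.} Both symmetries leave the U(1) currents
invariant and hence preserve $N$ and $W$. They may multiply the pure
vertex operator with $N=0$, $W=1$ by phases. We cancel these phases by
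composing each with a rotation $e^{i\chi W}$, after which they act on
the minimal model. This does not change their action on operators with
$N=W=0$.

Let $\Gamma$ be the group that $P$ and $T$ generate on those operators.
It is abelian by Eq.~(\ref{eq:proj}), and it is a quotient of a subgroup
of $\mathbb Z_2$ or $S_3$. Hence $\Gamma$ is trivial, $\mathbb Z_2$ or
$\mathbb Z_3$.

Now let $g$ be any one of $P$, $T$ and $PT$, and let $g'$ be one of $P$
and $T$ that differs from $g$. By Eq.~(\ref{eq:proj}), $g$ and $g'$
anticommute on operators with $N=1$. Choose such an operator $O$ with
definite $W$ and definite eigenvalue of $g$. Then $g'O$ has the same $N$
and $W$ and the opposite eigenvalue.

The operator product of $O^\dagger$ and $g'O$ is nonzero. It consists of
operators with $N=W=0$ on which $g=-1$. Thus none of $P$, $T$ and $PT$
is the identity in $\Gamma$. Since $P^2=1$, the group $\Gamma$ contains
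an element of order two, and so it must be $\mathbb Z_2$. But then $T=P$
and $PT=1$ in $\Gamma$, a contradiction. We conclude that $c\ge2$.

\begin{thebibliography}{99}
\bibitem{Dalibard} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and
P. \"Ohberg, Rev. Mod. Phys. \textbf{83}, 1523 (2011).
\bibitem{Atala} M. Atala \emph{et al.}, Nat. Phys. \textbf{10}, 588
(2014).
\bibitem{Impertro} A. Impertro \emph{et al.}, Nat. Phys. \textbf{21},
895 (2025).
\bibitem{OG} E. Orignac and T. Giamarchi, Phys. Rev. B \textbf{64},
144515 (2001).
\bibitem{Greschner} S. Greschner \emph{et al.}, Phys. Rev. A
\textbf{94}, 063628 (2016).
\bibitem{Dhar} A. Dhar \emph{et al.}, Phys. Rev. A \textbf{85},
041602(R) (2012); Phys. Rev. B \textbf{87}, 174501 (2013).
\bibitem{Romen} C. Romen and A. M. L\"auchli, arXiv:1711.01909.
\bibitem{Zaletel} M. P. Zaletel, S. A. Parameswaran, A. R\"uegg, and
E. Altman, Phys. Rev. B \textbf{89}, 155142 (2014).
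\bibitem{TG} A. Tokuno and A. Georges, New J. Phys. \textbf{16}, 073005
(2014); arXiv:1403.0413.
\bibitem{Senthil} T. Senthil \emph{et al.}, Science \textbf{303}, 1490
(2004).
\bibitem{HowYip} P. T. How and S. Yip, arXiv:2507.19401.
\bibitem{Giamarchi} T. Giamarchi, \emph{Quantum Physics in One
Dimension} (Oxford University Press, Oxford, 2004).
\bibitem{Donohue} P. Donohue and T. Giamarchi, Phys. Rev. B \textbf{63},
180508(R) (2001).
\bibitem{Barbiero} L. Barbiero, J. Cabedo, M. Lewenstein, L. Tarruell,
and A. Celi, Phys. Rev. Research \textbf{5}, L042008 (2023).
\bibitem{Korshunov} S. E. Korshunov, Phys. Rev. Lett. \textbf{88},
167007 (2002).
\bibitem{Lanzetta} R. A. Lanzetta and L. Fidkowski, arXiv:2207.05092.
\bibitem{Witten} E. Witten, Nucl. Phys. B \textbf{142}, 285 (1978).
\bibitem{SNT} D. G. Shelton, A. A. Nersesyan, and A. M. Tsvelik,
Phys. Rev. B \textbf{53}, 8521 (1996).
\bibitem{Ejima} S. Ejima, H. Fehske, and F. Gebhard, Europhys. Lett.
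\textbf{93}, 30002 (2011).
\bibitem{Zam} A. B. Zamolodchikov, JETP Lett. \textbf{43}, 730 (1986).
\bibitem{LGN} P. Lecheminant, A. O. Gogolin, and A. A. Nersesyan,
Nucl. Phys. B \textbf{639}, 502 (2002).
\bibitem{JM} S. Jiang and O. Motrunich, Phys. Rev. B \textbf{99}, 075103
(2019); C. Mudry, A. Furusaki, T. Morimoto, and T. Hikihara,
Phys. Rev. B \textbf{99}, 205153 (2019).
\bibitem{Hu} A. Hu \emph{et al.}, Phys. Rev. A \textbf{80}, 023619
(2009).
\bibitem{GQ} D. Gepner and Z. Qiu, Nucl. Phys. B \textbf{285}, 423
(1987).
\bibitem{FQS} D. Friedan, Z. Qiu, and S. Shenker, Phys. Rev. Lett.
\textbf{52}, 1575 (1984); A. Cappelli, C. Itzykson, and J.-B. Zuber,
Commun. Math. Phys. \textbf{113}, 1 (1987).
\bibitem{RV} P. Ruelle and O. Verhoeven, Nucl. Phys. B \textbf{535}, 650
(1998).
\bibitem{CW} M. Cheng and D. J. Williamson, arXiv:2002.02984.
\end{thebibliography}

\end{document}
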